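\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\sag}{\widehat\sigma^{\rm ag}}
\newcommand{\Uor}{U^{\rm or}}
\newcommand{\Uag}{U^{\rm ag}}
\newcommand{\err}{O_\prec(N^{-1/2})}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Ber}{Ber}
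\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Sharp limits of community detection\\ for binary graphical models in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ binary chains, split into an excitatory and an inhibitory community, interact through a hidden directed Erd\H os--R\'enyi graph with edge probability $p$ and weights $\pm(1-\lambda)/N$. Chevallier and Ost recovered the communities exactly from $T\gg N^2$ time steps, up to logarithms, and asked for the true threshold. We prove that exact recovery is possible if and only if
\[
(1-\lambda)^2p^2\,T/N-2\log N+\log\log N\to+\infty,
\]
and we compute the optimal success probability in the critical window. Everywhere below that window, including $T\asymp N$, we determine the minimax misclassification rate up to a factor $1+o(1)$. Polynomial-time methods that know no model parameter attain both the threshold and the rate. We also show that the aggregated and spectral methods of Chevallier and Ost achieve exact recovery at $T\asymp N\log N$, and we find their sharp constants, which exceed the optimal one.
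\end{abstract}

\section{Introduction}

We study $N$ interacting chains $X_t=(X_{1,t},\dots,X_{N,t})\in\{0,1\}^N$, $t\in\mathbb Z$. The index set $[N]$ is split into communities $\cP_+$ and $\cP_-$, with asymptotic proportions $r_+$ and $r_-$. The environment is an $N\times N$ matrix $\theta$ with i.i.d.\ $\Ber(p)$ entries. Given $\theta$, the process is a stationary Markov chain. When $X_t=x$, the coordinates of $X_{t+1}$ are independent Bernoulli variables with means
\begin{equation}\label{model}
p_{\theta,i}(x)=\mu+\frac{1-\lambda}{N}\Big(\sum_{j\in\cP_+}\theta_{ij}x_j+\sum_{j\in\cP_-}\theta_{ij}(1-x_j)\Big).
\end{equation}

\paragraph{Problem formulation.}
One observes $X_1,\dots,X_{T+1}$, but not $\theta$. For which $T$ can every component be assigned to its community? When this is impossible, what is the smallest achievable fraction of errors?

\subsection{Application motivation}
The model describes binned spike trains, and the communities are the excitatory and inhibitory neurons. The two questions ask how long a recording must be for these types to be read off from activity alone.

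\subsection{Related literature}
The model is due to Chevallier, L\"ocherbach and Ost \cite{CLO}. The detection problem was posed by Chevallier and Ost \cite{CO}, who proposed an aggregated and a spectral method. For both they bound the misclassification rate by a multiple of
\[
\frac{N\log(T)\log(N\log T)}{T}+\frac{\log N}{N}.
\]
For the aggregated method they prove exact recovery when $T\ge KN^2\log^2(TN)$. Their lower bounds exclude a vanishing rate when $T=O(N)$ and, for chains started at a fixed state, exclude exact recovery when $T=o(N\log N)$. They leave three questions open: the threshold for exact recovery, exact recovery by the spectral method, and the removal of the logarithms from the condition for a vanishing rate. We know of no later improvement. The recent paper \cite{Coelho} studies population covariances in a variant of the model, without sample size guarantees.

In the stochastic block model, sharp thresholds and minimax rates were found in \cite{ABH,MNS,ZZ}. Our problem turns out to be closer to linear regression with a binary signal and an independent design. The fixed point equation \eqref{fp} comes from that setting. It is due to Tanaka \cite{Tanaka}, with rigorous treatments in \cite{MT,RP}. Poisson limits and exact recovery for Gaussian designs are studied in \cite{HL,Pap}. These results do not apply directly here, because our responses feed back into the design and the likelihood is a mixture over $N^2$ hidden edges.

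We borrow several ideas. Our algorithms adapt multistage interference cancellation \cite{VA}, with a contraction analysis in the spirit of \cite{GZ}, and approximate message passing \cite{Kab,DMM,BM}. The lower bound for $T\asymp N$ adapts the area argument of Montanari and Tse \cite{MT}, using information increments as in \cite{RP}. The spectral method is analysed by leaving one component out, as in \cite{AFWZ}.

\subsection{Our contributions}

\subsubsection{Fundamental limits}
Put $a=(1-\lambda)p$. Theorem \ref{main} expresses both the optimal probability of exact recovery and the minimax misclassification rate through one explicit number $\cE_{N,T}$. To first order, the threshold for exact recovery is
\[
T_*=2N\log(N)/a^2 .
\]
For $N\ll T\le(1-\epsilon)T_*$, the minimax rate is equivalent to $2\sqrt{r_+r_-}\,\Pb(a\sqrt{T/N})$, where $\Pb$ is the standard Gaussian tail. It therefore decays exponentially in $T/N$. It vanishes if and only if $T/N\to\infty$.

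\subsubsection{Aggregated and spectral methods}
With $k$-means clustering, both methods of \cite{CO} have exact recovery threshold $\kappa T_*$, for an explicit $\kappa>1$ (Theorem \ref{agsp}). The factor $\kappa$ measures the interference from the other components, which our methods remove.

\subsubsection{Proof strategy of the key steps}
The total activity at time $t+1$ is a noisy linear function of $X_t$, with coefficients close to $\pm a$. The scores of this regression are martingales, and we obtain their joint tails with relative error $o(1)$.

For the lower bounds we do not reveal $\theta$, since the sharp constant depends on its being hidden. Instead we show that the trajectory says very little about each row of $\theta$. Hidden edges can then be replaced by their mean $p$ in the one-step predictions.

\subsection{Concluding remarks, extensions and future work}
As in \cite{CO}, the parameters are fixed and there are two communities. Sparse graphs are not treated. In and above the critical window, we prove that the minimax expected number of errors is bounded, but we do not give its exact asymptotics.

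\subsection{Outline of the paper}
Section \ref{s2} states the results and Section \ref{s3} proves the structural ones. Section \ref{s4} treats the aggregated and spectral methods, and Section \ref{s5} the optimal methods. Appendix \ref{sA} contains a martingale estimate. Appendix \ref{sB} proves the lower bounds.

\section{Model definition, notation and main results}\label{s2}

\subsection{Model definition}
Fix $0<\mu\le\lambda<1$, $0<p\le1$ and $r_\pm\in(0,1)$ with $r_++r_-=1$. Assume $|\cP_+|=Nr_++O(1)$, and set $z_j=\pm1$ for $j\in\cP_\pm$. We write $\P_\theta$ for the law of the stationary chain \eqref{model} given $\theta$, and $\P$ or $\P_z$ for the joint law of $(\theta,X)$. Limits are taken as $N\to\infty$, with $T=T_N$. Define
\begin{gather*}
\rho=1-\lambda,\quad a=\rho p,\quad b=r_+-r_-,\quad D=ab,\quad \ell=\operatorname{artanh}b=\tfrac12\log\frac{r_+}{r_-},\\
m=\frac{\mu+ar_-}{1-D}\in(0,1),\quad v=m(1-m),\quad \kappa=1+\frac{a^2}{1-D^2},\quad s=a\sqrt{T/N}.
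\end{gather*}

\subsection{Notation}
We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $e_j$ for the basis vectors and $\one$ for the vector of ones. Constants $K$ do not depend on $N$ or $T$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$. We write $U\prec\delta$, or $U=O_\prec(\delta)$, if for each $\epsilon>0$ we have $|U|\le N^\epsilon\delta$ w.o.p. Such bounds are uniform in free indices, so they survive polynomial union bounds. For vectors, $O_\prec$ is meant entrywise.

Put $J=\one\one^\top/N$, $\Omega=I+(\kappa-1)J$ and $\bar B=a\one z^\top/N$. With $\bar X=T^{-1}\sum_{t=1}^TX_t$, let
\[
\hS^{(k)}=\frac1T\sum_{t=1}^T(X_{t+k}-\bar X)(X_t-\bar X)^\top\quad(k=0,1),\qquad \sag=(\hS^{(1)})^\top\one .
\]
The misclassification rate of $\hat z\in\{\pm1\}^N$ is $\MR(\hat z)=N^{-1}\#\{j:\hat z_j\ne z_j\}$. Let $\mathcal S$ be the set of label vectors with $|\cP_+|=\lceil Nr_+\rceil$, and put
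\[
\mathcal Q_{N,T}=\sup_{\hat z}\min_{z\in\mathcal S}\P_z(\hat z=z),\qquad
\mathcal R_{N,T}=\inf_{\hat z}\max_{z\in\mathcal S}\E_z\MR(\hat z).
\]
Here $\hat z$ ranges over all estimators based on $X_1,\dots,X_{T+1}$. They may use $\mu,\lambda,p,r_+$.

\subsection{Fundamental limits}
Let $Z=\pm1$ with probabilities $r_\pm$, and let $G$ be an independent standard Gaussian variable. Consider estimating $Z$ from $O_\gamma=\sqrt\gamma Z+G$. The least mean square error is $\mmse(\gamma)=\E\Var(Z|O_\gamma)$, and the least error probability is
\[
\cE(\gamma)=r_+\Pb(\sqrt\gamma+\ell/\sqrt\gamma)+r_-\Pb(\sqrt\gamma-\ell/\sqrt\gamma).
\]
The estimators $O_\gamma/\sqrt\gamma$ and $\sgn O_\gamma$ give $\mmse(\gamma)\le\min\{1/\gamma,4\Pb(\sqrt\gamma)\}$. We use two identities from \cite{GSV,GWSV}, where $H$ denotes entropy:
\begin{equation}\label{immse}
\tfrac12\int_0^\infty\mmse(\gamma)\,d\gamma=H(Z),\qquad \mmse'(\gamma)=-\E[\Var(Z|O_\gamma)^2].
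\end{equation}
Let $\gamma_*(\alpha)$ solve
\begin{equation}\label{fp}
\gamma\,\big(1+a^2\mmse(\gamma)\big)=a^2\alpha .
\end{equation}
Since $\gamma|\mmse'(\gamma)|\le\gamma\mmse(\gamma)\le1$, the left side has derivative at least $1-a^2>0$. So $\gamma_*$ is unique, continuous and increasing. Set $\cE_{N,T}=\cE(\gamma_*(T/N))$. If $T/N\to\infty$, then $\gamma_*(T/N)=s^2-o(1)$, and hence
\begin{equation}\label{Elarge}
\cE_{N,T}\sim2\sqrt{r_+r_-}\,\Pb(s).
\end{equation}
Finally let $\Psi(x)=\int_0^\infty e^{-t-x^2/(4t)}dt$, which decreases from $\Psi(0)=1$ to $\Psi(\infty)=0$.

\begin{theorem}\label{main}
For every sequence $T=T_N\ge1$:
\begin{enumerate}
\item[(i)] $\mathcal Q_{N,T}=\Psi(N\cE_{N,T})+o(1)$.
\item[(ii)] If $N\cE_{N,T}\to\infty$, then $\mathcal R_{N,T}\sim\cE_{N,T}$. If $N\cE_{N,T}$ is bounded, so is $N\mathcal R_{N,T}$.
\end{enumerate}
\end{theorem}

By \eqref{Elarge} and $\Pb(s)\sim e^{-s^2/2}/(s\sqrt{2\pi})$, part (i) gives the following.

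\begin{corollary}
Write $a^2T/N=2\log N-\log\log N+w_N$. Then $\mathcal Q_{N,T}\to1$ if and only if $w_N\to+\infty$, and $\mathcal Q_{N,T}\to0$ if and only if $w_N\to-\infty$. If $w_N\to w\in\R$, then $\mathcal Q_{N,T}\to\Psi(\sqrt{r_+r_-/\pi}\,e^{-w/2})$.
\end{corollary}

\subsection{Structural results}
We rescale the aggregated vector, and introduce an oracle version that uses the true labels to subtract the interference:
\[
\Uag=\frac{\sag}{av}-(\kappa-1)b\one,\qquad \Uor=z+\frac{\sag-a\hS^{(0)}z}{av}.
\]

\begin{theorem}\label{struct}
Assume $\liminf T/N>0$.
\begin{enumerate}
\item[(a)] W.o.p., $\|\hS^{(0)}-v\Omega\|+\|\hS^{(1)}-v\bar B\Omega\|\le K/s+N^{-1/3}$.
\item[(b)] With probability tending to one, $\|\Uor-z\|_\infty+\|\Uag-z\|_\infty\le K\sqrt{\log N}/s+N^{-1/3}$.
\item[(c)] Suppose $T\le N\log^2N$, and fix $k$ and $A$. Uniformly over distinct $j_1,\dots,j_k$ and $|y_l|\le A\sqrt{\log N}$,
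\[
\P\big(s(1-z_{j_l}\Uor_{j_l})\ge y_l\text{ for all }l\le k\big)\sim\prod_{l\le k}\Pb(y_l).
\]
The same holds for $\Uag$, with $s/\sqrt\kappa$ in place of $s$.
\end{enumerate}
\end{theorem}

The parameters needed below can be estimated before any clustering. Put
\[
\hat m=\frac{\one^\top\bar X}N,\quad \hat v=\hat m(1-\hat m),\quad
\hat\kappa=\frac{\one^\top\hS^{(0)}\one}{N\hat v},\quad
\hat D=\frac{\one^\top\hS^{(1)}\one}{\one^\top\hS^{(0)}\one},\quad
\hat a=\sqrt{(\hat\kappa-1)(1-\hat D^2)},
\]
and $\hat b=\hat D/\hat a$, $\hat\ell=\operatorname{artanh}\hat b$, $\hat s=\hat a\sqrt{T/N}$. If one of these is undefined, our methods return arbitrary labels.

\subsection{Aggregated and spectral methods}
The methods of \cite{CO} cluster the entries of $\sag$, or those of a leading right singular vector $\widehat\sigma^{\rm sp}$ of $\hS^{(1)}$. The sign of $\widehat\sigma^{\rm sp}$ is chosen so that $\sag$ has a larger average where $\widehat\sigma^{\rm sp}$ is above its mean than elsewhere. The clustering is either $k$-means with $k=2$, or a cut at the mean entry. The upper cluster estimates $\cP_+$.

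\begin{theorem}\label{agsp}
Let $T/T_*\to\tau\in(0,\infty]$. Put $\tau_c=\kappa$ for $k$-means, and $\tau_c=\kappa/(1-|b|)^2$ for the cut at the mean. For both the aggregated and the spectral method, the probability of exact recovery tends to $1$ if $\tau>\tau_c$, and to $0$ if $\tau<\tau_c$.
\end{theorem}

\subsection{Iterative method}
Let $\hat U=\sag/(\hat a\hat v)-(\hat\kappa-1)\hat b\one$ and $\hat H=\hS^{(0)}/\hat v-I-(\hat\kappa-1)J$. Starting from $z^0=0$, iterate
\[
z^{n+1}=\sgn\big(\hat U-\hat Hz^n+\hat\ell\hat s^{-2}\one\big),\qquad \sgn0=1 .
\]
Return $\hat z^{\rm it}=z^{2n_1}$, where $n_1=\lceil\log N\rceil$. If $|\cP_+|$ is known, let $\hat z^{\rm rk}$ give the label $+1$ to the $|\cP_+|$ largest entries of $\hat U-\hat H\hat z^{\rm it}$.

\begin{theorem}\label{iter}
Let $T/N\to\infty$.
\begin{enumerate}
\item[(a)] $\P(\hat z^{\rm it}=z)\ge\exp(-N\cE_{N,T})-o(1)$.
\item[(b)] If $T=O(N\log N)$, then $\E\MR(\hat z^{\rm it})\le(1+o(1))\cE_{N,T}$.
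\item[(c)] If $N\cE_{N,T}\to x\in(0,\infty)$, then $\P(\hat z^{\rm rk}=z)\to\Psi(x)$.
\end{enumerate}
\end{theorem}

\subsection{Message passing method}
Let $T/N\to\alpha\in(0,\infty)$. Define $\gamma_0=0$ and $\gamma_{n+1}=a^2\alpha/(1+a^2\mmse(\gamma_n))$. By monotonicity, $\gamma_n\uparrow\gamma_*(\alpha)$. Given $\bA\in\R^{T\times N}$ and $y\in\R^T$, start from $x^0=b\one$, $\mathsf r^0=y$ and iterate
\begin{equation}\label{amp}
\begin{aligned}
x^{n}&=\tanh\big(\gamma_{n}(x^{n-1}+\bA^\top\mathsf r^{n-1})+\ell\one\big),\\
\mathsf r^{n}&=y-\bA(x^{n}-b\one)+\alpha^{-1}\gamma_n\mmse(\gamma_n)\,\mathsf r^{n-1}.
\end{aligned}
\end{equation}
Let $\mathbf X$ have rows $X_1,\dots,X_T$, let $S_t=\one^\top X_t$, and let $\Pi_d$ be the orthogonal projection onto $\one^\perp$ in $\R^d$. Our method runs \eqref{amp} with $(\hat a,\hat b,T/N)$ in place of $(a,b,\alpha)$ throughout, and with
\[
\bA=\frac{\Pi_T\mathbf X\Pi_N}{\sqrt{T\hat v}},\qquad y=\frac{\Pi_T(S_{t+1}-\hat DS_t)_{t\le T}}{\hat a\sqrt{T\hat v}} .
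\]

\begin{theorem}\label{mp}
For each fixed $n\ge1$, the empirical law of $(z_j,x_j^n)_{j\le N}$ converges weakly, in probability, to the law of $(Z,\E[Z|O_{\gamma_n}])$. In particular,
$\lim_n\lim_N\E\MR(\sgn x^n)=\cE(\gamma_*(\alpha))$.
\end{theorem}

\subsection{Lower bounds}
\begin{theorem}\label{lower}
(a) If $N\cE_{N,T}\to x\in(0,\infty)$, then $\limsup\mathcal Q_{N,T}\le\Psi(x)$.

(b) If $T/N\to\infty$ and $N\cE_{N,T}\to\infty$, then $\mathcal R_{N,T}\ge(1-o(1))\cE_{N,T}$.

(c) If $T/N\to\alpha\in(0,\infty)$, then $\liminf\mathcal R_{N,T}\ge\cE(\gamma_*(\alpha))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to subsequences, assume $T/N\to\alpha$ and $N\cE_{N,T}\to x$ in $[0,\infty]$. Note that $\mathcal Q_{N,T}$ is nondecreasing and $\mathcal R_{N,T}$ is nonincreasing in $T$. By \eqref{Elarge}, every limit $x\in(0,\infty)$ is attained by some sequence $T$.

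For $x<\infty$, part (i) follows from Theorems \ref{iter}(a,c) and \ref{lower}(a). The case $x=\infty$ follows by monotonicity.

In part (ii), the case $x<\infty$ follows from Theorem \ref{iter}(b) and monotonicity. Let $x=\infty$. For $\alpha=\infty$ use Theorems \ref{iter}(b) and \ref{lower}(b). For $0<\alpha<\infty$ use Theorems \ref{mp} and \ref{lower}(c). For $\alpha=0$, a constant estimator has limiting risk $r_+\wedge r_-=\cE(0+)$, and monotonicity gives the matching lower bound.
\end{proof}

\section{Proofs of the structural results}\label{s3}

\subsection{Some vector and matrix notation}
Let $B=\rho\,\theta\diag(z)/N$, $c=B^\top\one$, $h=p_\theta(m\one)-m\one$ and $m^N=\E_\theta X_0$. The operator norm and the absolute row sums of $B$ are at most $\rho$, and its rows have Euclidean norm at most $N^{-1/2}$. Put
\[
p_t=p_\theta(X_t),\quad Y_t=X_t-m^N,\quad \xi_{t+1}=X_{t+1}-p_t,\quad\eta_t=\one^\top\xi_t,\quad v_{i,t}=p_{i,t}(1-p_{i,t}).
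\]
Since $p_\theta$ is affine,
\begin{equation}\label{ar}
p_t-m\one=h+B(X_t-m\one),\qquad Y_{t+1}=BY_t+\xi_{t+1}.
\end{equation}
Let $\cF_t=\sigma(\theta,X_u:u\le t)$. For $\cF_t$-measurable coefficients $f_{i,t}$, Hoeffding's lemma and the exponential supermartingale give
\begin{equation}\label{H}
\P_\theta\Big(\Big|\sum_{i,t}f_{i,t}\xi_{i,t+1}\Big|\ge y,\ \sum_{i,t}f_{i,t}^2\le V\Big)\le2e^{-2y^2/V}.
\end{equation}
Also $Y_t=\sum_{k\ge0}B^k\xi_{t-k}$. Hoeffding's lemma and Young's convolution inequality therefore give, for vectors $u_t$ depending only on $\theta$,
\begin{equation}\label{subg}
\E_\theta\exp\Big(\sum_t\langle u_t,Y_t\rangle\Big)\le\exp\Big(\frac1{8\lambda^2}\sum_t|u_t|^2\Big).
\end{equation}
Let $\Sigma^{(k)}=\E_\theta Y_kY_0^\top$, $\Sigma=\Sigma^{(0)}$ and $\Delta=\diag(\E_\theta v_{i,0})$. From \eqref{ar} we get the following form of the covariance equations of \cite{CO}:
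\begin{equation}\label{stein}
\Sigma^{(1)}=B\Sigma,\qquad\Sigma=B\Sigma B^\top+\Delta .
\end{equation}
Thus $\|\Sigma\|\le K$, and all entries of $\Sigma-\Delta$ and of $\Sigma^{(1)}$ are $O(1/N)$.

\subsection{Asymptotics for the covariance matrices}
\begin{lemma}\label{env}
The norms $\|B-\bar B\|$ and $\|\Sigma-v\Omega\|$ are $\err$. So are the entries of
\[
B\one-D\one,\quad Bz-a\one,\quad c-az,\quad h,\quad m^N-m\one,\quad p_t-m\one,\quad \Sigma(c-az),\quad(\Sigma-v\Omega)z .
\]
\end{lemma}
\begin{proof}
The matrix $N(B-\bar B)$ has independent bounded centred entries, so its norm is $O(\sqrt N)$ w.o.p. Hoeffding's inequality handles the first four vectors, whose entries have mean $O(1/N)$. Next, $m^N-m\one=\sum_kB^kh$. The bound on $p_t=m^N+BY_t$ then follows from \eqref{subg}. The bound on $\Sigma(c-az)$ holds because $\Sigma$ has bounded absolute row sums.

We have $\Delta_{ii}=m_i^N(1-m_i^N)+O(1/N)=v+\err$. The identity
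\begin{equation}\label{kap}
a^2+(\kappa-1)D^2=\kappa-1
\end{equation}
gives $\|\bar B\Omega\bar B^\top+I-\Omega\|=O(1/N)$. Comparing with \eqref{stein}, we get $\|\Sigma-v\Omega\|\le\rho^2\|\Sigma-v\Omega\|+\err$, which bounds this norm. It follows that $|\Sigma B^\top z-vD\Omega z|\prec1$. Up to $\err$, we therefore have
\[
\Sigma z=\Delta z+B\Sigma B^\top z= vz+vD\big(a+(\kappa-1)bD\big)\one=vz+v(\kappa-1)b\one=v\Omega z.\qedhere
\]
\end{proof}

Let $\tS^{(k)}=T^{-1}\sum_{t=1}^TY_{t+k}Y_t^\top$ and $\Gamma=T^{-1}\sum_{t=1}^T\xi_{t+1}Y_t^\top$. With $\bar Y^{(k)}=T^{-1}\sum_{t=1}^TY_{t+k}$,
\begin{equation}\label{tilde}
\tS^{(1)}=B\tS^{(0)}+\Gamma,\qquad\hS^{(k)}=\tS^{(k)}-\bar Y^{(k)}(\bar Y^{(0)})^\top .
\end{equation}

\begin{lemma}\label{conc}
Let $N\ge2/(1-\rho^2)$. Let $E$ be one of $\Gamma$, $\tS^{(k)}-\Sigma^{(k)}$, $\hS^{(k)}-\Sigma^{(k)}$, with $k=0,1$. For all $\theta$, $T\ge1$, $x\ge1$ and unit vectors $u,w$,
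\[
\P_\theta\big(|u^\top Ew|>K(\sqrt{x/T}+x/T)\big)\le e^{-x}.
\]
\end{lemma}
\begin{proof}
Fix $q\ge1$. Let $[E]=\sup_{|u|=|w|=1}\|u^\top Ew\|_{L^q(\P_\theta)}$ and $\psi=\sqrt{q/T}+q/T$. By Markov's inequality with $q=x$, it suffices to prove $[E]\le K\psi$.

By \eqref{subg} and a net of the sphere of $\R^T$, we have $\sum_{t\le T}\langle w,Y_t\rangle^2\le K(T+x)$ with probability at least $1-e^{-x}$, for all $x\geq 1$. Then \eqref{H} gives $[\Gamma]\le K\psi$.

Let $\Xi=T^{-1}\sum_{t=1}^T\xi_{t+1}\xi_{t+1}^\top$ and $E_0=\tS^{(0)}-\Sigma$. Given $\cF_t$, the product $\langle u,\xi_{t+1}\rangle\langle w,\xi_{t+1}\rangle$ is uniformly subexponential, with mean $\sum_iu_iw_iv_{i,t}$. The martingale Bernstein inequality gives $[\Xi-\diag(T^{-1}\sum_tv_{i,t})]\le K\psi$. Moreover,
\[
T^{-1}\sum_tv_{i,t}-\Delta_{ii}=(1-2m_i^N)(B\bar Y^{(0)})_i-(BE_0B^\top)_{ii}.
\]
Using \eqref{subg} and $\sum_i|u_iw_i|\le1$, we get $[\Xi-\Delta]\le K\psi+[E_0]/N$. By \eqref{ar} and \eqref{stein},
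\[
E_0=BE_0B^\top+(\Xi-\Delta)+\Gamma B^\top+B\Gamma^\top+(Y_1Y_1^\top-Y_{T+1}Y_{T+1}^\top)/T .
\]
The last term contributes at most $Kq/T$, by \eqref{subg}. Hence $[E_0]\le(\rho^2+1/N)[E_0]+K\psi$, and so $[E_0]\le K\psi$. The remaining cases follow from \eqref{tilde} and \eqref{subg}.
\end{proof}

Assume from now on that $\liminf T/N>0$. Take a union bound over supports and over $1/4$-nets. W.o.p., for all $n$ and all $V,V'\subset[N]$ of size at most $n$, the submatrices of each $E$ in Lemma \ref{conc} satisfy
\begin{equation}\label{sparse}
\|E_{V,V'}\|^2\le K\big(n\log(eN/n)+\log^2N\big)/T .
\end{equation}
Lemmas \ref{env} and \ref{conc} also give $\one^\top\hS^{(k)}\one/N=v\kappa D^k+\err$. Together with \eqref{subg}, this shows that
\begin{equation}\label{param}
(\hat m,\hat v,\hat\kappa,\hat D,\hat a,\hat b,\hat\ell)=(m,v,\kappa,D,a,b,\ell)+\err .
\end{equation}

\subsection{Proofs}
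\begin{proof}[Proof of Theorem \ref{struct}]
Part (a) follows from Lemma \ref{env} and \eqref{sparse} with $n=N$. By \eqref{tilde} and \eqref{subg},
\[
\sag=\tS^{(0)}c+\Gamma^\top\one+\err,\qquad \hS^{(0)}z=\tS^{(0)}z+\err .
\]
Since $|c-az|\prec1$, Lemmas \ref{env} and \ref{conc} give $\tS^{(0)}(c-az)=\err$. Therefore
\begin{gather}
\Uor=z+W/s+\err,\qquad W=\frac1{v\sqrt{NT}}\sum_{t=1}^TY_t\,\eta_{t+1},\label{W}\\
av(\Uag-z)=(\tS^{(0)}-\Sigma)c+\Gamma^\top\one+\err .\label{agexp}
\end{gather}
Lemma \ref{conc} with $x=2\log N$ now gives (b).

For (c), let $V=\{j_1,\dots,j_k\}$. Reveal $\theta$ and $X_0$, and then the coordinates of $X_1,X_2,\dots$ one at a time, those in $V$ coming last at each time. Then $W_V$ is the final value of a martingale with increments $O(1/N)$. Its predictable covariation is
\[
\frac1{v^2NT}\sum_tY_{V,t}Y_{V,t}^\top\sum_iv_{i,t}=I+\err .
\]
Lemma \ref{md}, applied after multiplying coordinate $j$ by $-z_j$, proves the claim for $\Uor$.

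For $\Uag$, let $c'$ be $c$ with the entries in $V$ set to zero. By Lemma \ref{conc}, removing the entries in $V$ from $c$ and from $\one$ in \eqref{agexp} costs $\err$. For $j\in V$,
\[
(\tS^{(0)}c')_j=\frac1T\sum_t\xi_{j,t}\langle c',Y_t\rangle+\frac1T\sum_t\langle B^\top e_j,Y_{t-1}\rangle\langle c',Y_t\rangle .
\]
The first sum is centred given $\theta$, so the second has conditional mean $(\Sigma c')_j$. As $|B^\top e_j||c'|\le1$, Lemma \ref{conc} shows that the second sum is within $\err$ of that mean. Hence
\[
\frac s{\sqrt\kappa}(\Uag_j-z_j)=\frac1{v\sqrt{\kappa NT}}\sum_t\Big(\xi_{j,t}\langle c',Y_t\rangle+Y_{j,t}\sum_{i\notin V}\xi_{i,t+1}\Big)+\err .
\]
This is a martingale in the chosen order. By \eqref{subg}, its increments have predictable bounds $\err$. The two kinds of terms are revealed at different steps. By \eqref{kap}, $c'^\top\tS^{(0)}c'/N=v(\kappa-1)+\err$. The predictable covariation is thus $\kappa^{-1}((\kappa-1)+1)I+\err$, and Lemma \ref{md} applies again.
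\end{proof}

We record two consequences. Let $s\to\infty$ with $s^2=O(\log N)$, and put $\mathsf u=s^2\Uor$. Since $\Pb(s-y/s)\sim e^y\Pb(s)$, part (c) gives, for bounded $y_l$,
\begin{equation}\label{pois}
\P(z_{j_l}\mathsf u_{j_l}\le y_l\text{ for all }l\le k)\sim\Pb(s)^k\,e^{y_1+\dots+y_k}.
\end{equation}
Suppose next that $N\cE_{N,T}\to x\in(0,\infty)$, so that $N\Pb(s)\to x_0=x/(2\sqrt{r_+r_-})$. By factorial moments, the counts $\#\{j\in\cP_\pm:z_j\mathsf u_j\le y_\pm\}$ converge to independent Poisson variables with means $r_\pm x_0e^{y_\pm}$. Hence the gap $\mathsf g=\min_{\cP_+}\mathsf u-\max_{\cP_-}\mathsf u$ converges in law to $\log(4E_1E_2/x^2)$, where $E_1,E_2$ are independent standard exponential variables. For any real sequence $\epsilon_N\to0$,
\begin{equation}\label{gap}
\P(\mathsf g>\epsilon_N)\to\P(E_1E_2>x^2/4)=\Psi(x).
\end{equation}

\section{Exact recovery for the aggregated and spectral methods}\label{s4}

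In this section $\liminf T/(N\log N)>0$. The first lemma replaces the independence that leave-one-out arguments usually rely on.

\begin{lemma}\label{dec}
Let $T\le N^2$ and $j\in[N]$. Let $f\in\R^{T+1}$ be a function of $(X_{i,t})_{i\ne j,\,1\le t\le T+1}$. Then $|\sum_tf_tY_{j,t}|\le K|f|\sqrt{T/N}$ with probability $1-O(N^{-2})$.
\end{lemma}
\begin{proof}
Let $\mathbb Q$ keep the law of $(\theta,X_1)$, but use the transition means $q_{j,t}=m_j^N$ and $q_{i,t}=p_{i,t}-B_{ij}Y_{j,t}$ for $i\ne j$. The latter is \eqref{model} with $x_j$ replaced by $m_j^N$. Under $\mathbb Q$ and given $(\theta,X_1)$, the $Y_{j,t}$ with $t\ge2$ are i.i.d., centred and independent of $f$. So the bad event has $\mathbb Q$-probability at most $2e^{-2(K-1)^2T/N}$.

Under $\P$, w.o.p., all $q_{i,t}$ equal $m+o(1)$, and
\[
\sum_{i,t}(p_{i,t}-q_{i,t})^2\le T/N+T(B\tS^{(0)}B^\top)_{jj}\le K_1T/N .
\]
By $\log x\le x-1$, the log-likelihood ratio of $\P$ to $\mathbb Q$ is then at most
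\[
\sum_{i,t}\frac{(p_{i,t}-q_{i,t})\xi_{i,t+1}+(p_{i,t}-q_{i,t})^2}{q_{i,t}(1-q_{i,t})}.
\]
By \eqref{H}, this is at most $K_2T/N$ with $\P$-probability $1-O(N^{-2})$. The bad event therefore has $\P$-probability at most $O(N^{-2})+2e^{(K_2-2(K-1)^2)T/N}$. Take $K$ large.
\end{proof}

\begin{lemma}\label{spec}
Let $(\varsigma,u,w)$ be the leading singular triple of $M=\hS^{(1)}$, with $\one^\top u\ge0$. Then $\|\varsigma\sqrt Nw-\sag\|_\infty\to0$ in probability.
\end{lemma}
\begin{proof}
Fix $j$. Let $M'$ be $M$ with row and column $j$ set to zero, and let $(\varsigma',u',w')$ be its leading triple, with $\one^\top u'\ge0$. The matrix $\bar M=v\bar B\Omega$ has rank one, left singular vector $\bar u=\one/\sqrt N$, singular value at least $av$, and entries $O(1/N)$. Put $\delta=1/s+N^{-1/3}$. By Theorem \ref{struct}(a) and Wedin's theorem, w.o.p.,
\[
\|M-\bar M\|+\|M'-\bar M\|+|Me_j|+|u-\bar u|+|u'-\bar u|\le K\delta .
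\]
Let $g$ be a vector with $g_j=0$, computed from the chains other than $j$. We claim that, with probability $1-O(N^{-2})$,
\begin{equation}\label{loo}
|e_j^\top Mg|+|g^\top Me_j|\le K|g|/\sqrt N .
\end{equation}
The two quantities are $T^{-1}\sum_tY_{j,t+1}\langle g,Y_t-\bar Y^{(0)}\rangle$ and $T^{-1}\sum_tY_{j,t}\langle g,Y_{t+1}-\bar Y^{(1)}\rangle$. By Theorem \ref{struct}(a) and stationarity, their coefficient vectors have norm at most $K|g|/\sqrt T$ w.o.p. So Lemma \ref{dec} gives \eqref{loo} when $T\le N^2$. When $T>N^2$, it follows from \eqref{sparse} and the bound $O(1/N)$ on the entries of $\Sigma^{(1)}$.

Taking $g=w'$ and $g=u'$ gives $|Mw'-\varsigma'u'|+|M^\top u'-\varsigma'w'|\le K/\sqrt N$. Thus $(u',w')$ is an approximate eigenvector of $\big(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\big)$. Every eigenvalue of this matrix except $\varsigma$ is at distance at least $av/2$ from $\varsigma'$. Hence $|u-u'|\le K/\sqrt N$.

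Finally take $g=u'-\bar u+N^{-1/2}e_j$, whose norm is at most $K\delta$. Then
\[
\varsigma\sqrt Nw_j-\sag_j=\sqrt N(u-u')^\top Me_j+\sqrt Ng^\top Me_j-M_{jj}=O(\delta).
\]
A union bound over $j$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{agsp}]
Let $U$ be either $\Uag$ or $\varsigma\sqrt Nw/(av)-(\kappa-1)b\one$. We claim that, in probability,
\[
|U-z|^2/N\to0,\qquad \min_{\cP_+}U\to1-\sqrt{\kappa/\tau},\qquad\max_{\cP_-}U\to-1+\sqrt{\kappa/\tau}.
\]
By Lemma \ref{spec}, it suffices to treat $\Uag$. The first limit follows from Theorem \ref{struct}(a). If $\tau=\infty$, the others follow from part (b). If $\tau<\infty$, they follow from part (c) by the first and second moment methods, since $s^2\sim2\tau\log N$.

By the first limit, the set where $w$ exceeds its mean differs from $\cP_+$ in $o(N)$ indices. So the sign rule selects $\widehat\sigma^{\rm sp}=w$ with probability tending to one. Both clusterings are invariant under increasing affine maps, so we may apply them to $U$.

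The mean of $U$ tends to $b$. The $k$-means fit is the two-valued vector closest to $U$, so it lies within $2|U-z|$ of $z$. Its two values therefore tend to $\pm1$, and it cuts at their midpoint, which tends to $0$. Recovery is exact when the cut lies between $\max_{\cP_-}U$ and $\min_{\cP_+}U$, and fails otherwise. This gives the stated thresholds.
\end{proof}

\section{Misclassification rate and exact recovery for the optimal methods}\label{s5}

\subsection{The iterative method}
\begin{proof}[Proof of Theorem \ref{iter}]
The entries of $\sag$ and $\hS^{(0)}z$ are $O_\prec(1)$. So \eqref{param} and Lemma \ref{env} give
\begin{equation}\label{plug}
\hat U-\hat Hz=\Uor+\err,\qquad \|\hat H-(\hS^{(0)}-\Sigma)/v\|\prec N^{-1/2}.
\end{equation}
Let $V_n=\{j:z_j^n\ne z_j\}$ and $k_n=|z^n-z|^2/4$, so that $k_n=\#V_n$ for $n\ge1$. Define
\[
\cN(\delta)=\#\{j:z_j(\Uor_j+\ell/s^2)\le\delta\}.
\]
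Let $\delta\ge N^{-1/3}$. By \eqref{plug}, w.o.p.\ every $j\in V_{n+1}$ is either counted by $\cN(2\delta)$ or satisfies $|(\hat H(z-z^n))_j|\ge\delta$. Hence, for all $n$,
\begin{equation}\label{rec}
k_{n+1}\le\cN(2\delta)+4\delta^{-2}\|\hat H_{V_{n+1},V_n}\|^2k_n .
\end{equation}

\emph{Step 1.} Take $\delta=1/4$. Since $\|\hat H\|=o(1)$ w.o.p., the coefficient of $k_n$ is $o(1)$. Iterating, and using that $k_n$ is an integer, we get $k_n\le2\cN(1/2)$ for all $n\ge n_1$.

If $s^2/\log N\to\infty$, Theorem \ref{struct}(b) gives $\P(\cN(1/2)=0)\to1$, which proves (a). Passing to subsequences, we may now assume $s^2=O(\log N)$.

\emph{Step 2.} By Theorem \ref{struct}(c), the fifth factorial moment of $\cN(1/2)$ is at most $KN^5e^{-5s^2/8}$. Hence
\[
\P\big(\cN(1/2)>Ns^{-8}\big)\le Ks^{40}e^{-5s^2/8}=o(\Pb(s)).
\]
Outside this event, \eqref{sparse} and \eqref{plug} give $\|\hat H_{V_{n+1},V_n}\|^2\le Ks^{-8}$ for all $n\ge n_1$, w.o.p. Use \eqref{rec} with $\delta=s^{-3}$ for $n_1$ further steps. The coefficient of $k_n$ is now $O(s^{-2})$. With probability $1-o(\Pb(s))$, we obtain
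\begin{equation}\label{final}
k_{2n_1}\le(1+o(1))\,\cN(2s^{-3})+N(Ks^{-2})^{n_1}.
\end{equation}
The last term is smaller than every power of $1/N$.

\emph{Step 3.} By \eqref{pois},
\[
\E\,\cN(2s^{-3})\sim N\Pb(s)(r_+e^{-\ell}+r_-e^{\ell})\sim N\cE_{N,T}.
\]
This proves (b), and also (a) when $N\cE_{N,T}\to0$. Part (a) is trivial when $N\cE_{N,T}\to\infty$.

If $N\cE_{N,T}\to x\in(0,\infty)$, then $\cN(2s^{-3})$ is asymptotically Poisson with mean $x$, and \eqref{final} gives (a). In this case $k_{2n_1}$ is also tight, while the entries of $\hat H$ are $\err$. Therefore $\|s^2(\hat U-\hat H\hat z^{\rm it})-\mathsf u\|_\infty\to0$ in probability, and (c) follows from \eqref{gap}.
\end{proof}

\subsection{The message passing method}
We use the following known result for independent designs.

\begin{theorem}[State evolution \cite{BM,WZF}]\label{SE}
Let $T/N\to\alpha\in(0,\infty)$. Let $\sqrt T\tilde\bA$ have i.i.d.\ entries with a fixed bounded law of mean $0$ and variance $1$. Let $\tilde w\in\R^T$ be independent of $\tilde\bA$, and suppose that its empirical moments converge in probability to those of $\mathsf N(0,1/(a^2\alpha))$. Let $(\tilde x^n,\tilde{\mathsf r}^n)$ be the iterates \eqref{amp} for $\tilde\bA$ and $\tilde y=\tilde\bA(z-b\one)+\tilde w$. For fixed $n$, the empirical laws of the entries of
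\[
(z,\ \tilde x^n+\tilde\bA^\top\tilde{\mathsf r}^n)\qquad\text{and}\qquad\tilde{\mathsf r}^n
\]
converge in probability, in Wasserstein-2 distance, to the laws of $(Z,Z+\gamma_{n+1}^{-1/2}G)$ and $\gamma_{n+1}^{-1/2}G$.
\end{theorem}

The Gaussian case is in \cite{BM}. The extension is the universality theorem of \cite{WZF} for generalized white noise matrices and Lipschitz nonlinearities. That theorem requires the state evolution covariances to be nonsingular. This holds here by induction: they are Gram matrices of the limiting iterates, and each new iterate is strictly monotone in the newest Gaussian coordinate.

\begin{lemma}\label{couple}
The chain can be coupled with a pair $(\tilde\bA,\tilde w)$ as in Theorem \ref{SE} so that, in probability,
\[
\|\bA-\Pi_T\tilde\bA\Pi_N\|\to0,\qquad N^{-1/2}|y-\bA z-\tilde w|\to0 .
\]
\end{lemma}
\begin{proof}
For $t\ge1$, realize $X_{i,t}=1\{\mathsf U_{i,t}\le p_{i,t-1}\}$ with independent uniform variables $\mathsf U_{i,t}$. Put $X'_{i,t}=1\{\mathsf U_{i,t}\le m\}$ and $S'_t=\one^\top X_t'$. Draw independent $\mathrm{Bin}(N,m)$ variables $\tilde S_t$. Obtain $\tilde X_t$ from $X'_t$ by flipping $|S'_t-\tilde S_t|$ uniformly chosen zeros or ones, so that its sum becomes $\tilde S_t$.

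Given $(S',\tilde S)$, the $\tilde X_t$ are independent and uniform among vectors with sum $\tilde S_t$. Thus the $\tilde X_{i,t}$ are i.i.d.\ $\Ber(m)$ and independent of $S'$. The pair
\[
\tilde\bA_{ti}=\frac{\tilde X_{i,t}-m}{\sqrt{Tv}},\qquad\tilde w_t=\frac{S'_{t+1}-Nm}{a\sqrt{Tv}}
\]
satisfies the assumptions of Theorem \ref{SE}. With $d_t=\xi_t-(X'_t-m\one)$ and $d'_t=\Pi_N(X'_t-\tilde X_t)$, we have
\begin{equation}\label{diff}
\Pi_N(X_t-\tilde X_t)=\Pi_N\big((m^N-m\one)+(B-\bar B)Y_{t-1}+d_t\big)+d'_t .
\end{equation}
The first term does not depend on $t$, so $\Pi_T$ removes it. The matrix with rows $(B-\bar B)Y_{t-1}$ has norm $O_\prec(1)$.

Given the past, $d_t$ has independent centred coordinates, with variances at most $|p_{i,t-1}-m|\prec N^{-1/2}$. Hoeffding's inequality gives $|d_t|^2\prec\sqrt N$. The $d'_t$ are i.i.d., with $|d'_t|^2\le|S'_t-\tilde S_t|\prec\sqrt N$. By exchangeability, $\E d'_td_t'^\top$ is a multiple of $\Pi_N$, so its norm is $O(N^{-1/2})$.

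We now use the matrix Freedman inequality \cite{Tropp}. For symmetric $N\times N$ martingale differences of norm at most $R$, it bounds by $N\exp(-y^2/(2V+2Ry/3))$ the probability that their sum has an eigenvalue above $y$ while their predictable variation has norm at most $V$. Apply it to the conditionally centred versions of $d_td_t^\top1\{|d_t|^2\le N^{0.6}\}$, with $R=N^{0.6}$, $V=N^{1.2}$ and $y=N^{0.7}$. This gives $\|\sum_td_td_t^\top\|\le2N^{0.7}$ w.o.p., and likewise for $d'_t$. With \eqref{diff} and \eqref{param}, the first claim follows.

For the second, $S_{t+1}-\hat DS_t$ equals $\langle c-\hat D\one,Y_t\rangle+\eta_{t+1}$ up to a constant, and $|c-\hat D\one-\hat a\Pi_Nz|\prec1$. Also $\eta_{t+1}=S'_{t+1}-Nm+\one^\top d_{t+1}$, where $\E(\one^\top d_{t+1})^2=o(N)$. Finally, the empirical mean of $\tilde w$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mp}]
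All estimates are in probability, and $\|\tilde\bA\|=O(1)$. By Theorem \ref{SE} and \eqref{amp}, the vectors $z-\tilde x^n$, $\tilde\bA(z-\tilde x^n)$, $\tilde{\mathsf r}^n$ and $\tilde\bA^\top\tilde{\mathsf r}^n$ have norm $O(\sqrt N)$ and empirical mean $o(1)$. The projections in Lemma \ref{couple} therefore move them by $o(\sqrt N)$. Hence
\[
|(\bA-\tilde\bA)(z-\tilde x^n)|+|(\bA-\tilde\bA)^\top\tilde{\mathsf r}^n|=o(\sqrt N).
\]
Since $\bA\one=0$, we have $y-\bA(x^n-\hat b\one)=\bA(z-x^n)+(y-\bA z)$. The estimated nonlinearities converge uniformly to the true ones, which are Lipschitz. Induction on $n$ now gives $|x^n-\tilde x^n|+|\mathsf r^n-\tilde{\mathsf r}^n|=o(\sqrt N)$. We conclude by Theorem \ref{SE}, because $\E[Z|O_\gamma]=\tanh(\sqrt\gamma O_\gamma+\ell)$ and this variable has no atom at $0$.
\end{proof}

\appendix
\section{Gaussian tails for martingales}\label{sA}

One-dimensional results of the following type are classical \cite{GH}. We prove the version we need by Lindeberg's method.

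\begin{lemma}\label{md}
Fix $k$ and $A$. Let $(M_n)_{n\le n_*}$ be an $\R^k$-valued martingale with $M_0=0$ and $|M_n-M_{n-1}|\le\beta_n$, where $\beta_n$ is predictable. Assume $\max_n\beta_n\prec N^{-1/2}$ and $\|\langle M\rangle_{n_*}-I\|\prec N^{-1/2}$. If $U=M_{n_*}+\err$, then $\P(U_l\ge y_l\text{ for all }l)\sim\prod_l\Pb(y_l)$, uniformly for $|y_l|\le A\sqrt{\log N}$.
\end{lemma}
\begin{proof}
Let $\beta=N^{-1/3}$, $\delta=N^{-1/10}$ and $\Lambda=\delta^{-1/2}\log N$. Stop the martingale just before $\beta_n>\beta$ or $\|\langle M\rangle_n\|>1+\delta$. This is allowed by predictability, and w.o.p.\ it changes nothing. Then $C_n=(1+2\delta)I-\langle M\rangle_n\succeq\delta I$.

With $G$ an independent standard Gaussian vector, define
\[
F(x,C)=\P\big((x+C^{1/2}G)_l\ge y_l\text{ for all }l\big)+e^{-\log^2N},\qquad C\succeq\delta I .
\]
Differentiate the Gaussian density and split the integral at $|G|=2\log N$. This shows that the $x$-derivatives of $F$ of order $r\le4$ are at most $K\Lambda^rF$ in absolute value. Also $\partial_CF=\frac12\nabla_x^2F$. In particular, moving $x$ by at most $\beta$ and $C$ by at most $\beta^2$ changes $F$ by a factor $1+o(1)$.

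Let $F_n=F(M_n,C_n)$ and $Q_n=C_{n-1}-C_n$. Expand both $F_n$ and $F_{n-1}$ around the predictable point $(M_{n-1},C_n)$. Given the past, the linear term in $x$ has mean zero and the two Hessian terms cancel. Hence
\[
|\E_{n-1}F_n-F_{n-1}|\le K(\Lambda^3\beta+\Lambda^4\beta^2)\operatorname{tr}(Q_n)F_{n-1}\le N^{-1/10}\operatorname{tr}(Q_n)F_{n-1}.
\]
So $F_n\exp(\mp2N^{-1/10}\operatorname{tr}\langle M\rangle_n)$ are a supermartingale and a submartingale, respectively. Since the trace is at most $2k$, we get $\E F_{n_*}\sim F_0\sim\prod_l\Pb(y_l)$.

W.o.p., $|U-M_{n_*}-C_{n_*}^{1/2}G|\le N^{-1/30}$. Shifting the $y_l$ by $\pm N^{-1/30}$ changes $\prod_l\Pb(y_l)$ by a factor $1+o(1)$. This product is at least a fixed power of $1/N$, so the exceptional events are negligible.
\end{proof}

\section{Minimax lower bounds}\label{sB}

We bound the Bayes risk for $z$ uniform on $\mathcal S$, and we include $z$ in $\cF_t$. In all parts of Theorem \ref{lower}, $\liminf T/N>0$ and $T=O(N\log N)$.

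The stationary law depends on $(\theta,z)$. To avoid this, let $L=\lceil\log^2N\rceil$ and start the chain at time $-L$ from i.i.d.\ $\Ber(m)$ coordinates, independent of $(\theta,z)$. Couple it with the stationary chain through common uniform variables. The largest probability of disagreement at a coordinate contracts by $\rho$ at each step. Hence the two laws of $(z,\theta,X_1,\dots,X_{T+1})$ are within $N\rho^L$ in total variation, which is smaller than every power of $1/N$.

It therefore suffices to treat the new chain, with all of $X=(X_{-L},\dots,X_{T+1})$ observed. The earlier estimates remain valid. Iterating \eqref{ar}, with $\xi_{-L}=X_{-L}-m\one$, and using \eqref{H} also shows that $p_{i,t}=m+\err$ for all $t\ge-L$.

\subsection{Exact recovery}
Let $\cL(z)$ be the likelihood of $X$, averaged over $\theta$. For $j\in\cP_+$ and $k\in\cP_-$, let $z^{jk}$ be $z$ with these two labels exchanged. Recall that $\mathsf u=\mathsf u(z)=s^2\Uor$ depends only on $(z,X)$.

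\begin{lemma}\label{swap}
W.o.p., for all $j\in\cP_+$ and $k\in\cP_-$,
\[
\frac{\cL(z^{jk})}{\cL(z)}\ge\exp\big(2(\mathsf u_k-\mathsf u_j)-N^{-1/3}\big),\qquad\|\mathsf u(z^{jk})-\mathsf u(z)\|_\infty\le N^{-1/3}.
\]
\end{lemma}
\begin{proof}
The second bound holds because $\mathsf u(z^{jk})-\mathsf u(z)=s^2(I-\hS^{(0)}/v)(z^{jk}-z)$, and the entries of $I-\hS^{(0)}/v$ are $\err$.

\emph{Step 1: integrating two columns.} For $z'\in\{z,z^{jk}\}$, let $\cL^{jk}(z')$ be the likelihood averaged over columns $j$ and $k$ only, the other columns keeping their true values. Let $\cL_\theta$ be the likelihood at the true $(\theta,z)$.

Replace $(\theta_{ij},\theta_{ik})$ by $\omega\in\{0,1\}^2$ and $z$ by $z'$. This changes $p_{i,t}$ by $\rho f_{i,t}(\omega)/N$, where $f_{i,t}(\omega)$ is $\cF_t$-measurable and bounded by $2$. Put $\chi_{i,t}=\xi_{i,t+1}/v_{i,t}$. We work on the overwhelming event that all $v_{i,t}\ge v/2$. Then
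\[
\frac{\cL^{jk}(z')}{\cL_\theta}=\prod_i\E_\omega\Lambda_{i,T+1}(\omega),\qquad
\Lambda_{i,t}(\omega)=\prod_{-L\le u<t}\Big(1+\frac\rho Nf_{i,u}(\omega)\chi_{i,u}\Big),
\]
where $\E_\omega$ averages over two independent $\Ber(p)$ variables. Telescoping gives
\[
\E_\omega\Lambda_{i,T+1}=\prod_t\Big(1+\frac\rho N\tilde f_{i,t}\chi_{i,t}\Big),\qquad
\tilde f_{i,t}=\frac{\E_\omega[\Lambda_{i,t}f_{i,t}]}{\E_\omega\Lambda_{i,t}},
\]
and $\tilde f_{i,t}$ is $\cF_t$-measurable. By \eqref{H}, $\log\Lambda_{i,t}(\omega)\prec\sqrt T/N\prec N^{-1/2}$. Thus $\tilde f_{i,t}=\bar f_{i,t}+\err$, where $\bar f_{i,t}=\E_\omega f_{i,t}$.

Expand the logarithms to second order. There are $O(N^2\log N)$ of them, each with remainder $O(N^{-3})$. Then replace $\tilde f$ by $\bar f$, using \eqref{H} for the linear term and the triangle inequality for the quadratic term. We obtain
\begin{equation}\label{lan}
\log\frac{\cL^{jk}(z')}{\cL_\theta}=\frac\rho N\sum_{i,t}\bar f_{i,t}\chi_{i,t}-\frac{\rho^2}{2N^2}\sum_{i,t}\bar f_{i,t}^2\chi_{i,t}^2+\err .
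\end{equation}

\emph{Step 2: comparing the two labelings.} For $z'=z$, the coefficient $\bar f_{i,t}$ equals
\[
g_{i,t}=(p-\theta_{ij})X_{j,t}+(p-\theta_{ik})(1-X_{k,t}).
\]
For $z'=z^{jk}$, it equals $g_{i,t}+2p\delta_t$, with $\delta_t=X_{k,t}-X_{j,t}$. By \eqref{lan}, up to $\err$,
\[
\log\frac{\cL^{jk}(z^{jk})}{\cL^{jk}(z)}=\frac{2a}N\sum_{i,t}\delta_t\chi_{i,t}-\frac{2a^2}{N^2}\sum_{i,t}\delta_t^2\chi_{i,t}^2-\frac{2a\rho}{N^2}\sum_{i,t}\delta_tg_{i,t}\chi_{i,t}^2 .
\]
We have $\delta_t/v_{i,t}=(Y_{k,t}-Y_{j,t})/v+\err$. By \eqref{H}, the first term is $2s(W_k-W_j)+\err$; the times $t\le0$ contribute only to the error.

Next, $\xi_{i,t+1}^2=v_{i,t}+(1-2p_{i,t})\xi_{i,t+1}$ and $\sum_ig_{i,t}\prec\sqrt N$. So \eqref{H} gives
\[
\sum_i\chi_{i,t}^2=N/v+O_\prec(\sqrt N),\qquad\sum_ig_{i,t}\chi_{i,t}^2\prec\sqrt N .
\]
Also $T^{-1}\sum_t\delta_t^2=2v+\err$, by Lemmas \ref{env} and \ref{conc}. Using \eqref{W}, we conclude that
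\begin{equation}\label{ratio}
\log\frac{\cL^{jk}(z^{jk})}{\cL^{jk}(z)}=2s(W_k-W_j)-4s^2+\err=2(\mathsf u_k-\mathsf u_j)+\err .
\end{equation}

\emph{Step 3: integrating the other columns.} By Bayes' formula,
\[
\cL(z^{jk})/\cL(z)\ge\E\big[\cL^{jk}(z^{jk})/\cL^{jk}(z)\,\big|\,z,X\big].
\]
W.o.p., the error in \eqref{ratio} is at most $N^{-2/5}$ for all $j,k$. By Markov's inequality, w.o.p.\ this event has conditional probability at least $1-1/N$ given $(z,X)$. The first bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Under the uniform prior, maximizing $\cL$ maximizes the probability of exact recovery. By Lemma \ref{swap}, outside a negligible event, $z$ is not a maximizer when $\mathsf g\le-N^{-1/3}$. Apply \eqref{gap}.
\end{proof}

\subsection{Misclassification rate when $T\gg N$}
\begin{proof}[Proof of Theorem \ref{lower}(b)]
Fix an estimator, and put $M=N\Pb(s)\to\infty$. Fix an interval $I$ of length $\delta$. Let $n_\pm$ count the $j\in\cP_\pm$ with $\mathsf u_j\in I$, and let $F_\pm$ count those among them that are misclassified. Put $\Theta=F_+n_-+F_-n_+$. Primes denote the same quantities for the $N^{-1/3}$-neighbourhood $I'$ of $I$. By \eqref{pois} with $k=1,2$, both $n_\pm/M$ and $n'_\pm/M$ converge in $L^2$ to
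\[
\nu_\pm=r_\pm\int_Ie^{\pm y}dy .
\]

The variable $\Theta$ is the sum, over pairs $(j,k)\in\cP_+\times\cP_-$ with $\mathsf u_j,\mathsf u_k\in I$, of the number $d\in\{0,1,2\}$ of errors on the pair. For fixed $X$, the map $(z,j,k)\mapsto(z^{jk},k,j)$ is injective and turns $d$ into $2-d$. On the event of Lemma \ref{swap}, it keeps both values of $\mathsf u$ in $I'$, and it multiplies the joint probability of $(z,X)$ by at least $e^{-3\delta}$. Summing over $(X,z,j,k)$ gives
\[
\E\Theta'\ge e^{-3\delta}\,\E[2n_+n_--\Theta]-o(1).
\]
Let $\phi=\E[\nu_-F_++\nu_+F_-]/M$. We have $F_\pm\le n_\pm$ and $0\le F'_\pm-F_\pm\le n'_\pm-n_\pm$. So both $\E\Theta$ and $\E\Theta'$ equal $M^2(\phi+o(1))$. Hence $\phi\ge2\nu_+\nu_-/(1+e^{3\delta})-o(1)$, and
\[
\frac{\E[F_++F_-]}M\ge\frac{2\,(\nu_+\wedge\nu_-)}{1+e^{3\delta}}-o(1).
\]
Sum this over a partition of $[-A,A]$ into intervals of length $\delta$, and let $\delta\to0$ and $A\to\infty$. We get
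\[
\liminf\frac{\E\MR}{\Pb(s)}\ge\int_\R\min(r_+e^y,r_-e^{-y})\,dy=2\sqrt{r_+r_-}.\qedhere
\]
\end{proof}

\subsection{Misclassification rate when $T\asymp N$}
We also reveal $h$ and $\langle z,h\rangle$. Put
\[
\cG_t=\sigma(h,\langle z,h\rangle,X_{-L},\dots,X_t),\qquad\bar z_t=\E[z|\cG_t],\qquad\mathsf M_t=\E|z-\bar z_t|^2/N .
\]
Each $h_i$ is an affine function of the numbers of ones that row $i$ of $\theta$ has in $\cP_+$ and in $\cP_-$. So $h$ is independent of $z$, and $h_i$ and $\langle z,h\rangle$ take polynomially many values. In particular, the mutual information $\mathrm I(z;\cG_{-L})$ is $O(\log N)$. Note also that $z-\bar z_t$ is orthogonal to both $\one$ and $h$.

\begin{lemma}\label{info}
For fixed $A>0$ and $n=\lfloor AN\rfloor$,
\[
\mathrm I(z;\cG_n)\le\sum_{t=0}^{n}\tfrac12\log(1+a^2\mathsf M_t)+o(N).
\]
\end{lemma}
\begin{proof}
Given $z$, the prior of $\theta$, the constraint on $h$ and the likelihood all factor over the rows $\theta_i$. So the pairs $(\theta_i,X_{i,t+1})$, $i\in[N]$, are independent given $(z,\cG_t)$. By \eqref{ar}, the conditional law of $X_{t+1}$ is the product law $\Ber(q)$, where
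\[
q=m\one+h+\bar B(X_t-m\one)+\varepsilon_t,\qquad\varepsilon_t=R_t(X_t-m\one),\qquad R_t=\E[B-\bar B\,|\,z,\cG_t].
\]

\emph{Step 1: the graph is not learned.} Recall that $\KL(\Ber(x)\|\Ber(m))\le(x-m)^2/v$. The chain rule and the independence above give
\[
\mathrm I(\theta_i;z,\cG_n)\le K\log N+\sum_{t<n}\E(p_{i,t}-m)^2/v\le N^{o(1)}.
\]
The entries of $\theta_i$ are independent a priori. So Pinsker's inequality gives
\[
\sum_j\E\big(\E[\theta_{ij}|z,\cG_n]-p\big)^2\le\tfrac12\sum_j\mathrm I(\theta_{ij};z,\cG_n)\le\tfrac12\mathrm I(\theta_i;z,\cG_n).
\]
In Frobenius norm, therefore, $\E\|R_n\|_F^2\le N^{-1+o(1)}$. Now
\[
|\varepsilon_t|\le\sqrt N\|R_t-R_{t-1}\|_F+|R_{t-1}\xi_t|+\|R_{t-1}\|_F\,|p_{t-1}-m\one| .
\]
The sequence $(R_t)$ is a martingale, so its increments are orthogonal. Moreover $\E|R_{t-1}\xi_t|^2\le\E\|R_{t-1}\|_F^2$ and $|p_{t-1}-m\one|\prec1$. Hence
\begin{equation}\label{eps}
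\sum_{-L<t\le n}\E|\varepsilon_t|^2\le N^{o(1)}.
\end{equation}

\emph{Step 2: the prediction error.} Let $t\ge2-L$. Put $\zeta=z-\bar z_{t-2}$ and $\delta_t=\langle\zeta,X_t-m\one\rangle/\sqrt{Nv}$. By \eqref{ar} and the orthogonality of $\zeta$ to $\one$ and $h$,
\[
\langle\zeta,X_t-m\one\rangle=\langle\zeta,\xi_t\rangle+\big\langle(B-\bar B)^\top\zeta,\ \xi_{t-1}+p_{t-2}-m\one\big\rangle .
\]
The vector $(B-\bar B)^\top\zeta$ is $\cF_{t-2}$-measurable and has norm $O_\prec(1)$. So the last term is $O_\prec(1)$, by \eqref{H}. It follows that $\E\delta_t^2=\mathsf M_{t-2}+o(1)$, uniformly in $t$.

\emph{Step 3: the information in one step.} Put $\sigma^2=a^2\mathsf M_{t-2}\le1$ and $g=\sigma^2/(1+\sigma^2)\le1/2$. The $\cG_t$-measurable vector
\[
\bar q=m\one+h+\frac aN\langle\bar z_{t-2},X_t-m\one\rangle\one
\qquad\text{satisfies}\qquad q-\bar q=a\sqrt{v/N}\,\delta_t\one+\varepsilon_t .
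\]
Both $\bar q$ and $q=\E[p_t|z,\cG_t]$ equal $m\one+\err$. Clip the entries of $\bar q$ to $[m-N^{-1/3},m+N^{-1/3}]$, which w.o.p.\ changes nothing. With $\Theta(x)=\one^\top(x-\bar q)/\sqrt{Nv}$, define the $\cG_t$-measurable probability
\[
Q(x)=C^{-1}\exp\Big(\frac g2\big(\Theta(x)^2\wedge N^{1/5}\big)\Big)\Ber(\bar q)(x),\qquad x\in\{0,1\}^N .
\]
Under $\Ber(\bar q)$, the variable $\Theta$ is asymptotically standard Gaussian. By Bernstein's inequality, $|\Theta|\ge y$ has probability at most $2e^{-y^2/3}$ for $y\le N^{1/10}$. Uniform integrability then gives $\log C=\frac12\log(1+\sigma^2)+o(1)$, uniformly.

Under the true law $\Theta(X_{t+1})\prec1$, so the truncation is negligible. The variational bound for mutual information gives
\[
\mathrm I(z;X_{t+1}|\cG_t)\le\E\KL(\Ber(q)\|Q)=\E\KL(\Ber(q)\|\Ber(\bar q))-\frac g2\E\Theta(X_{t+1})^2+\E\log C+o(1).
\]
The divergence on the right equals $(1+o(1))|q-\bar q|^2/(2v)$ w.o.p., and it is always $O(N)$. Also
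\[
\E[\Theta(X_{t+1})^2|z,\cG_t]=\frac{\sum_iq_i(1-q_i)+(\one^\top(q-\bar q))^2}{Nv}.
\]
Let $\epsilon_t^2=\E|\varepsilon_t|^2$. By Step 2, the first two expectations on the right equal $\sigma^2/2$ and $1+\sigma^2$, up to $o(1)+O(\epsilon_t+\epsilon_t^2)$. Their main contributions cancel, so
\[
\mathrm I(z;X_{t+1}|\cG_t)\le\tfrac12\log(1+a^2\mathsf M_{t-2})+o(1)+K(\epsilon_t+\epsilon_t^2).
\]
Each of the first two steps contributes at most $\E|p_t-m\one|^2/v\le N^{o(1)}$. Sum over $t$, using \eqref{eps} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(c)]
Let $M_*(\alpha)=\mmse(\gamma_*(\alpha))$ and $f=1+a^2\mmse$. Substitute $\alpha=\gamma f(\gamma)/a^2$, integrate by parts twice and use \eqref{immse}:
\begin{equation}\label{area}
\int_0^\infty\tfrac12\log(1+a^2M_*(\alpha))\,d\alpha=-\tfrac12\int_0^\infty\gamma\mmse'(\gamma)\,d\gamma=H(Z).
\end{equation}
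The functions $\alpha\mapsto\mathsf M_{\lfloor\alpha N\rfloor}$ are nonincreasing. By Helly's theorem, every subsequence has a further subsequence along which they converge pointwise, say to $M_\infty$. Theorem \ref{mp} provides estimators with limiting mean square error $\mmse(\gamma_n)$, so $M_\infty\le M_*$.

The entropy of a $\pm1$ variable is at most its standard deviation. Hence $H(z|\cG_t)\le N\sqrt{\mathsf M_t}$, while $H(z)=NH(Z)+o(N)$. Lemma \ref{info} gives
\[
H(Z)-\sqrt{M_*(A)}\le\int_0^A\tfrac12\log(1+a^2M_\infty(\alpha))\,d\alpha .
\]
Let $A\to\infty$ and compare with \eqref{area}. This forces $M_\infty=M_*$ almost everywhere. By monotonicity and the continuity of $M_*$, we conclude that $\mathsf M_{T+1}\to M_*(\alpha)$ whenever $T/N\to\alpha\in(0,\infty)$.

The message passing iterate $x^n$ is $\cG_{T+1}$-measurable, so
\[
\frac1N\E|x^n-\bar z_{T+1}|^2=\frac1N\E|x^n-z|^2-\mathsf M_{T+1}\longrightarrow\mmse(\gamma_n)-M_*(\alpha).
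\]
The right side tends to zero as $n\to\infty$. The Bayes misclassification risk given $\cG_{T+1}$ is $(2N)^{-1}\sum_j\E(1-|\bar z_{T+1,j}|)$. By the last display and Theorem \ref{mp}, it converges to
\[
\tfrac12\E\big(1-\big|\E[Z|O_{\gamma_*(\alpha)}]\big|\big)=\cE(\gamma_*(\alpha)).
\]
This risk is a lower bound for $\mathcal R_{N,T}+o(1)$, which completes the proof.
\end{proof}

\end{document}
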